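\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\T}{\mathcal{T}_\Omega}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Let}{\coloneqq}
\newcommand{\any}{{?}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\code}{\mathsf{code}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\nil}{\mathsf{nil}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Inter-procedural Herbrand Equalities through Affine Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schulze Frielinghaus, Petter and Seidl proved that all valid Herbrand
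equalities of a recursive program can be inferred if each right-hand side
mentions at most one variable, possibly many times. We give a short,
self-contained proof. A term is encoded by the list of its distinct subterms,
with arguments given by relative addresses. Apart from finitely many exceptional
values, an assignment then appends a fixed text to the encoding. Reading texts
as numbers makes all assignments affine, and the analysis terminates for reasons
of dimension. Combined with Plandowski's algorithm for morphism equivalence, the
encoding also shows that a candidate equality can be verified in polynomial
time, without the earlier bound on its number of variables.
\end{abstract}

\noindent
Does a program with uninterpreted operators really need a different analysis
from a program with affine arithmetic? An equality between uninterpreted
expressions, a \emph{Herbrand} equality, is valid at a program point if its two
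sides evaluate to the same term whenever the point is reached. The search for
such equalities began with value numbering~\cite{CS70}, and
Kildall~\cite{Kildall73} solved the problem for programs without procedures.
With recursion, the difficulty is to summarize the infinitely many effects of a
procedure by a finite object. For affine programs, M\"uller-Olm and
Seidl~\cite{MS04} showed how to do this: the effects lie in a vector space of
finite dimension, and a basis serves as the summary.

Several authors have treated Herbrand equalities under restrictions on the
assignments. For unary operators, Gulwani and Necula~\cite{GN05} obtained a
randomized analysis from random linear interpretations, and Gulwani and
Tiwari~\cite{GT07} a deterministic one from equations over words.
Petter~\cite{Petter10} encoded terms as numbers in order to handle right-hand
sides with at most one \emph{occurrence} of a variable. Schulze Frielinghaus,
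Petter and Seidl~\cite{SPS17} (see also~\cite{SF18}) then admitted any number of
occurrences of one variable, as in $\x\Let f(g\x,\x)$, and showed that all valid
Herbrand equalities can still be inferred. Theirs is the only proof of this
theorem that we know of. It computes weakest pre-conditions containing
second-order variables. Termination rests on unique factorization of terms, on a
Euclidean algorithm for conjugacy equations in a free group, and on an
approximate subsumption relation, which is analyzed separately for several
formats of equalities.

We prove the same theorem without these tools. Our starting point is that the
table built by value numbering behaves well under substitution, provided that
its entries refer to each other by \emph{distance}. Consider the term
$f(g\,f(a,a),f(a,a))$, which is the result of $\x\Let f(g\x,\x)$ for the old
value $f(a,a)$. We write it as
\[
  \underbrace{f(a,a);}_{\text{old value}}\quad
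  \underbrace{g(1);\ f(1,2);}_{\text{assignment}}
\]
where a number $j$ points $j$ entries back. The assignment duplicates the old
value, but it only appends two entries to the list. The proof thus consists of
\begin{itemize}
\item an injective map from terms to vectors under which the assignments of a
      given program become affine;
\item the computation of affine hulls for the resulting program; and
\item a reduction of arbitrary equalities to equalities with two variables.
\end{itemize}
The first item is the main new step. We take from~\cite{SPS17} the distinction
between small and large terms, and the observation that a single run leaves only
finitely many candidate equalities. Reading words as numbers, so that
concatenation becomes arithmetic, is classical; see, e.g.,~\cite{SMK18} for its
use with transducers. The second item is the method of~\cite{MS04}, and we
include its short proof.

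Section~\ref{s:programs} fixes the program model and Section~\ref{s:code}
introduces the encoding. Section~\ref{s:two} treats two-variable equalities.
Section~\ref{s:multi} treats arbitrary ones and arrives at the main result,
Theorem~\ref{t:main}. Up to there, we use only elementary facts about grammars
and linear algebra. The remaining parts are supplements: Section~\ref{s:poly}
gives the polynomial time bound for verification, and Appendix~\ref{a:locals}
adds local variables.

\section{Programs}\label{s:programs}

We use the model of~\cite{SPS17}. Let $\Omega$ be a finite signature with at
least one constant, and $\X$ a finite non-empty set of global variables. We
write $\T$ for the ground terms and $\T(\X)$ for the terms with variables
in~$\X$. A \emph{state} is a map $\sigma\colon\X\to\T$, extended to terms by
substitution. It satisfies the equality $s\doteq t$ if $\sigma(s)=\sigma(t)$. We
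assume that there are at least two ground terms, as otherwise all equalities
hold.

A program has finitely many procedures, among them \textit{main}. Each procedure
$p$ is a non-deterministic control flow graph with start point $s_p$ and return
point $r_p$. An edge carries a call $q()$, an assignment $\x\Let\any$ of an
arbitrary ground term, or an assignment $\x\Let t$. \emph{Throughout, each such
$t$ contains at most one variable, which may occur any number of times.}
Execution begins at $s_{\textit{main}}$ in an arbitrary state. An equality is
\emph{valid} at a point $v$ if all states reaching $v$ satisfy it.

A \emph{run} is the sequence of assignments performed by an execution. The runs
reaching $v$ are generated by the nonterminal $\mathbf R_v$ of the following
context-free grammar, in which $\mathbf S_v$ describes the part that begins at
the start of the current procedure:
\[
\begin{array}{l@{\qquad}l}
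\mathbf S_{s_p}\to\epsilon & \text{for each procedure $p$,}\\
\mathbf S_{v}\to\mathbf S_{v'}\,\alpha
  & \text{for each assignment edge $(v',\alpha,v)$,}\\
\mathbf S_{v}\to\mathbf S_{v'}\,\mathbf S_{r_p}
  & \text{for each edge $(v',p(),v)$,}\\
\mathbf R_{v}\to\mathbf S_{v} & \text{for each point $v$ of \textit{main},}\\
\mathbf R_{v}\to\mathbf R_{v'}\,\mathbf S_{v}
  & \text{for each edge $(v',p(),\_)$ and each point $v$ of $p$.}
\end{array}
\]

Call an equality \emph{elementary} if it has the form $\x\doteq t$ with $\x$ a
variable. Any equality can be \emph{decomposed}: repeatedly replace
$f(s_1,\dots,s_k)\doteq f(t_1,\dots,t_k)$ by the equalities $s_i\doteq t_i$, and
swap sides where necessary. Either two different operators meet, and the
equality is unsatisfiable, or we obtain an equivalent conjunction of elementary
equalities. A first consequence is the following form of a well-known
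cancellation law for terms (cf.~\cite{Engelfriet80}).

\begin{lemma}\label{l:two}
Let $a\neq b$ be ground terms. An equality that holds whenever its variables
take values in $\{a,b\}$ holds for all values.
\end{lemma}
\begin{proof}
The equality is satisfiable, so it decomposes into elementary equalities. Let
$\z\doteq t$ be one of them. Then $\z$ occurs in $t$, since otherwise switching
$\z$ from $a$ to $b$ would change only the left-hand side. Comparing sizes gives
$t=\z$.
\end{proof}

Execute a run symbolically, with a fresh variable for each initial value and for
each occurrence of $\any$ in the run. An equality at the end of the run becomes
an equality in the fresh variables. By Lemma~\ref{l:two}, validity is therefore
unaffected if all arbitrary values are drawn from $\{a,b\}$, where we take for
$a,b$ two distinct ground terms of least size. Accordingly, we add a start
production which puts $\x\Let\any$, for every $\x\in\X$, in front of
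$\mathbf R_v$. We then turn each $\x\Let\any$ into a nonterminal that derives
$\x\Let a$ or $\x\Let b$. The initial state has become irrelevant, and we fix it
to be $a$ in all variables.

The result is a \emph{normalized program}. By this we mean a pair
$(G,\sigma_0)$ of a context-free grammar and a state, where each terminal
$\alpha$ of $G$ is a simultaneous assignment $(\x\Let\alpha_\x)_{\x\in\X}$ and
each term $\alpha_\x$ contains at most one variable. (A variable is left
unchanged by taking $\alpha_\x=\x$.) For a word $w$ of assignments, let
$\sem w\sigma$ be the state obtained by executing $w$ from $\sigma$. An equality
is \emph{valid} for $(G,\sigma_0)$ if $\sem w\sigma_0$ satisfies it for all
$w\in L(G)$. We have seen that validity at a program point reduces, in
polynomial time, to validity for a normalized program.

\section{Encoding of Terms}\label{s:code}

Let $\T(\bullet)$ be the set of terms whose only variable, if any, is the hole
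$\bullet$. A \emph{template} is such a term in which $\bullet$ does occur. For
$u\in\T(\bullet)$, we write $ut$ for the result of substituting $t$ for all
holes of $u$. Every term with at most one variable can thus be written as $u\y$.

Fix a finite set $S$ of ground terms that is closed under subterms. Its elements
are called \emph{small}, and all other ground terms \emph{large}. For
$t\in\T(\bullet)$, traverse $t$ in left-to-right post-order and record each
subterm the first time it is met, omitting $\bullet$ and the small terms. Call
the resulting sequence $t_1,\dots,t_n$ the \emph{list} of $t$, and put
$t_0=\bullet$. The \emph{entry} for $t_i=f(r_1,\dots,r_k)$ is the text
\[
  f(d_1,\dots,d_k);\qquad\text{where}\quad
  d_l=\begin{cases}
        r_l & \text{if $r_l$ is small,}\\
        i-j & \text{if $r_l=t_j$ with $0\leq j<i$.}
      \end{cases}
\]
Let $\code(t)$ be the concatenation of the entries for $t_1,\dots,t_n$.
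Distances are written in decimal, so all codes are words over one finite
alphabet: the symbols of $\Omega$, ten digits, and punctuation. Small terms and
$\bullet$ have the empty code.

\begin{lemma}\label{l:code}
Let $t$ be a large term.
\begin{enumerate}
\item The term $t$ is determined by $\code(t)$.
\item If $u$ is a template whose ground subterms are all small, then $ut$ is
      large and
      \[ \code(ut)=\code(t)\,\code(u). \]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_n$ be the list of $t$. The entries determine $t_1,t_2,\dots$
one after the other, and $t_n=t$. This proves the first assertion.

Let $u_1,\dots,u_m$ be the list of $u$, and $u_0=\bullet$. Then
$u_0,\dots,u_m$ are exactly the non-ground subterms of $u$. Each $u_it$ contains
$t$ and hence is large. Moreover, $t$ occurs in $u_it$ only at the positions of
the holes. Indeed, the subterm at any other position is a proper subterm of $t$,
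or properly contains $t$, or is a ground subterm of $u$ and therefore small. So
$u_i$ can be recovered from $u_it$, and the terms $u_0t,\dots,u_mt$ are pairwise
distinct. For $i\geq1$, the term $u_it$ is also too big to be a subterm of $t$.

The traversal of $ut$ is that of $u$, with a traversal of $t$ in place of each
hole. Before the first hole, it meets only small terms. The first hole
contributes $t_1,\dots,t_n$, and later holes contribute nothing new. Hence the
list of $ut$ is
\[
  t_1,\ \dots,\ t_n=u_0t,\quad u_1t,\ \dots,\ u_mt .
\]
Its first $n$ entries form $\code(t)$. A small argument of $u_i$ is unchanged in
$u_it$. An argument $u_j$ becomes $u_jt$, which lies at distance
$(n+i)-(n+j)=i-j$. So the last $m$ entries form $\code(u)$.
\end{proof}

\begin{example}
Let $S=\{a\}$ and $u=f(g\bullet,\bullet)$. Then $\code(u)$ is
``$g(1);f(1,2);$'', and the large term $t=f(a,a)$ gives the encoding shown in
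the introduction. Small arguments must be excluded from Lemma~\ref{l:code}: the
templates $f(\bullet,a)$ and $f(a,\bullet)$ have different codes, but both map
$a$ to $f(a,a)$. \qed
\end{example}

The exceptions do no harm, because each small term can be given a coordinate of
its own.

\begin{theorem}\label{t:affine}
For every finite set $U\subseteq\T(\bullet)$, one can construct a computable
injection $\varphi\colon\T\to\Q^d$, for some $d$, and affine maps
$A_u\colon\Q^d\to\Q^d$ such that
\[
  \varphi(ut)=A_u(\varphi(t))\qquad\text{for all $u\in U$ and $t\in\T$.}
\]
\end{theorem}
\begin{proof}
Let $S$ consist of all ground subterms of terms in $U$. Identify the letters of
the code alphabet with the non-zero digits in some base $\beta$, and let
$\num(t)$ be $\code(t)$ read as a number in that base. By Lemma~\ref{l:code},
$\num$ is injective on large terms, and
\begin{equation}\label{e:num}
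  \num(ut)=\beta^{|\code(u)|}\,\num(t)+\num(u)
\end{equation}
for templates $u\in U$ and large $t$. Let $e_s$, $s\in S$, be the unit vectors
of $\Q^S$. We obtain an injection into $\Q^S\times\Q$ by
\[
  \varphi(t)=\begin{cases}
     (e_t,\,0)      & \text{if $t$ is small,}\\
     (0,\,\num(t))  & \text{if $t$ is large.}
  \end{cases}
\]
For ground $u$, let $A_u$ be the constant map with value $\varphi(u)$. For a
template $u$, put
\[
  A_u(\lambda,\nu)=\sum_{s\in S}\lambda_s\,\varphi(us)
   +\Bigl(0,\ \beta^{|\code(u)|}\,\nu
          +\bigl(1-\textstyle\sum_{s\in S}\lambda_s\bigr)\,\num(u)\Bigr).
\]
Evaluate this at $\varphi(t)$. If $t$ is small, the first summand is
$\varphi(ut)$ and the second vanishes. If $t$ is large, the first vanishes and
the second is $\varphi(ut)$ by~\eqref{e:num}.
\end{proof}

\section{Two-variable Equalities}\label{s:two}

A \emph{two-variable equality} has the form $u_1\x_1\doteq u_2\x_2$ with
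$u_1,u_2\in\T(\bullet)$ and $\x_1,\x_2\in\X$. A side may be ground, and the two
variables may coincide. Theorem~\ref{t:affine} turns such an equality into an
affine assertion about an affine program, so that we can argue as
in~\cite{MS04}.

\begin{theorem}\label{t:two}
It is decidable whether a two-variable equality is valid for a normalized
program $(G,\sigma_0)$.
\end{theorem}
\begin{proof}
Write each right-hand side in $G$ as $u\y$. Apply Theorem~\ref{t:affine} to the
set of these terms $u$ together with $u_1,u_2$. Represent a state $\sigma$ by
the vector $\Phi(\sigma)=(\varphi(\sigma(\x)))_{\x\in\X}$ in $V=(\Q^d)^\X$. For
an assignment $\alpha$, define the affine map $F_\alpha\colon V\to V$ by
\[
  F_\alpha(\xi)_\x=A_u(\xi_\y)\qquad\text{where $\alpha_\x=u\y$.}
\]
Extend this to words by $F_\epsilon=\mathrm{id}$ and $F_{ww'}=F_{w'}\circ F_w$.
Then $\Phi(\sem w\sigma)=F_w(\Phi(\sigma))$. Put $\xi_0=\Phi(\sigma_0)$. As
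$\varphi$ is injective, $\sem w\sigma_0$ satisfies the equality iff $F=F_w$
satisfies
\begin{equation}\label{e:test}
  A_{u_1}\bigl(F(\xi_0)_{\x_1}\bigr)=A_{u_2}\bigl(F(\xi_0)_{\x_2}\bigr).
\end{equation}
The maps $F$ satisfying~\eqref{e:test} are closed under affine combinations,
i.e., linear combinations whose coefficients sum to $1$. For a set $B$ of words,
let $H(B)$ be the set of affine combinations of the maps $F_w$, $w\in B$. It
suffices to find a finite $B\subseteq L(G)$ with $H(B)=H(L(G))$, and to test the
equality on the runs in $B$.

For each nonterminal $N$ we keep a finite set $B_N$ of words derivable from $N$,
initially empty. Take a production for $N$, and replace each occurrence of a
nonterminal $N'$ on its right by some word of $B_{N'}$. If the resulting word
$w$ has $F_w\notin H(B_N)$, add it to $B_N$. Repeat this as long as possible.
Each round involves finitely many choices, which are tested by Gaussian
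elimination. Each addition raises the dimension of some $H(B_N)$, and the affine
maps $V\to V$ form a space of finite dimension. Hence the process stops.

At the end, $F_w\in H(B_N)$ holds for every word $w$ derivable from $N$. We show
this by induction on the derivation. Suppose that its first production has the
nonterminals $N_1,\dots,N_k$ on the right, from which the subwords
$w_1,\dots,w_k$ are derived. By induction, $F_{w_i}\in H(B_{N_i})$. Composition
of affine maps preserves affine combinations in each argument separately. So
$F_w$ is an affine combination of maps $F_{w'}$, where $w'$ results from $w$ by
replacing each $w_i$ with a word of $B_{N_i}$. All these $F_{w'}$ lie in
$H(B_N)$, because the process has stopped. Thus we may take $B=B_N$ for the
start symbol $N$.
\end{proof}

\section{Multi-variable Equalities}\label{s:multi}

An equality $\x\doteq f(\y,g\z)$ says that two particular subterms of the value
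of $\x$ exist and are equal to the values of $\y$ and $\z$. We let the program
maintain such subterms in auxiliary variables.

\begin{lemma}\label{l:multi}
Given a normalized program $P$ and an equality $\x\doteq t$ with $t\in\T(\X)$,
one can construct in polynomial time a normalized program $P'$ and a set of
two-variable equalities that are all valid for $P'$ iff $\x\doteq t$ is valid
for $P$.
\end{lemma}
\begin{proof}
A \emph{path} is a sequence of pairs $(f,i)$, each standing for a step from an
operator $f$ to its $i$th argument. Let $\pi_1,\dots,\pi_m$ be the paths from
the root of $t$ to its leaves, and $\ell_1,\dots,\ell_m$ the variables or
constants at these leaves. Let $\Pi$ be the set of all suffixes of the $\pi_j$.
The variables of $P'$ are $\y_\pi$ for $\y\in\X$ and $\pi\in\Pi$, where
$\y_\epsilon=\y$. With a new constant $\nil$, define $r/\pi$ for $r\in\T(\X)$
and $\pi\in\Pi$ by
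\[
  r/\epsilon=r,\qquad
  \y/\pi=\y_\pi,\qquad
  f(r_1,\dots,r_k)/(f,i)\pi'=r_i/\pi',
\]
and $r/\pi=\nil$ in all other cases. Extend each state $\sigma$ of $P$ to a
state $\sigma'$ by $\sigma'(\y_\pi)=\sigma(\y)/\pi$. Induction on $r$ gives
\begin{equation}\label{e:select}
  \sigma'(r/\pi)=\sigma(r)/\pi .
\end{equation}
The program $P'$ starts in the extended initial state, and has
$(\y_\pi\Let\alpha_\y/\pi)_{\y,\pi}$ in place of each assignment $\alpha$. A new
right-hand side is a subterm of an old one, a variable, or $\nil$, so $P'$ is
normalized. By~\eqref{e:select}, the states computed by $P'$ are exactly the
extensions of the states computed by $P$.

Finally, a term $r\in\T$ equals $\sigma(t)$ iff $r/\pi_j=\sigma(\ell_j)$ for all
$j$. Necessity is clear. Conversely, $\sigma(\ell_j)\neq\nil$, so the $j$th
condition forces $r$ to carry the operators of $t$ along $\pi_j$ and the subterm
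$\sigma(\ell_j)$ at its end. These paths cover all of $t$. Taking
$r=\sigma(\x)$, we see that the equalities $\x_{\pi_j}\doteq\ell_j$ are as
required.
\end{proof}

We can now prove the theorem of~\cite{SPS17}, for equalities with any number of
variables.

\begin{theorem}\label{t:main}
For programs in which every right-hand side contains at most one variable, all
inter-procedurally valid Herbrand equalities can be inferred. More precisely,
for each reachable program point $v$, the set $E_v$ of elementary equalities
valid at $v$ is finite and computable. An arbitrary equality is valid at $v$ iff
it decomposes into members of $E_v$.
\end{theorem}
\begin{proof}
Let $(G,\sigma_0)$ be the normalized program for $v$. If $L(G)$ is empty, which
is decidable, then $v$ is unreachable and every equality is valid. Otherwise,
pick $w\in L(G)$ and compute $\sigma=\sem w\sigma_0$. If $\x\doteq t$ is valid,
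then $\sigma(t)=\sigma(\x)$, so $t$ has at most as many nodes as $\sigma(\x)$.
This leaves finitely many candidates, each of which is decided by
Lemma~\ref{l:multi} and Theorem~\ref{t:two}. The last assertion holds because
decomposition preserves the set of satisfying states.
\end{proof}

\section{Analysis of Computational Complexity}\label{s:poly}

The runs collected in Section~\ref{s:two} may be exponentially long, and then so
are the numbers. For an efficient algorithm we keep the codes as words, and use
the following result in place of linear algebra.

\begin{theorem}[Plandowski~\cite{Plandowski94}]\label{t:plandowski}
Given a context-free grammar with productions of bounded length and two
morphisms $g_1,g_2$ between free monoids, it is decidable in polynomial time
whether $g_1(w)=g_2(w)$ for all words $w$ generated by the grammar.
\end{theorem}

The verification algorithm of~\cite{SPS17} is polynomial for each fixed number
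of variables in the candidate, but exponential in that number. The next theorem
removes this dependence. The signature is counted as part of the program.

\begin{theorem}\label{t:poly}
For programs in which every right-hand side contains at most one variable,
validity of a Herbrand equality at a program point is decidable in time
polynomial in the sizes of the program and the equality.
\end{theorem}
\begin{proof}
By Section~\ref{s:programs} and Lemma~\ref{l:multi}, it suffices to treat a
two-variable equality $t_1\doteq t_2$ and a normalized program $(G,\sigma_0)$.
Add fresh variables $\x_1,\x_2,\oo$, initialized with a constant and left
unchanged by the assignments of $G$. Let $S$ consist of the ground subterms of
the initial values, of the right-hand sides, and of $t_1,t_2$. Then append to
all runs an assignment which sets $\x_1\Let ht_1$ and $\x_2\Let ht_2$, for a new
unary operator $h$. The final values of $\x_1$ and $\x_2$ are large, so we have
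to decide whether they always have the same code. Write each right-hand side as
$u\y$, choosing $\y=\oo$ if it is ground.

The \emph{type} of a ground term is the term itself if it is small, and $*$
otherwise. A \emph{track} is a pair of a variable and a type, other than
$(\oo,*)$. For each assignment $\alpha$, each variable $\x$ with
$\alpha_\x=u\y$, and each track $(\y,\tau)$, we introduce a \emph{step} from
$(\y,\tau)$ to $(\x,\tau')$ with label $\alpha$ and output $c$, where
\[
  (\tau',c)=\begin{cases}
    (\text{type of }u\tau,\ \code(u\tau)) & \text{if $\tau\in S$,}\\
    (*,\ \code(u))                        & \text{if $\tau=*$.}
  \end{cases}
\]
In the second case $\y\neq\oo$, so $u$ is a template. If $\y$ holds a value $t$
of type $\tau$ before $\alpha$, then afterwards $\x$ holds a value with type
$\tau'$ and code $\code(t)\,c$. For large $t$ this is Lemma~\ref{l:code}, and
for small $t$ it holds because $\code(t)$ is empty.

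Call the tracks $(\y,\sigma_0(\y))$ initial. For a run $w$ and a variable $\x$,
exactly one sequence of steps labeled $w$ leads from an initial track to a track
of $\x$: its variables are determined from right to left, and then its types
from left to right. By induction on $w$, its outputs concatenate to the code of
the final value of $\x$.

Now form the finite automaton whose states are pairs of tracks and whose
transitions are pairs of steps with the same label. It starts in any pair of
initial tracks and accepts in $((\x_1,*),(\x_2,*))$. Let $K$ be the set of its
accepting transition sequences whose label belongs to $L(G)$. The automaton has
polynomial size. After splitting the productions of $G$ into productions of
length at most two, the usual product of a grammar with an automaton therefore
yields a grammar for $K$ in polynomial time. Let $g_i$ map a transition to the
output of its $i$th step. Each run in $L(G)$ labels exactly one member of $K$,
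and $g_i$ maps this member to the code of the final value of $\x_i$. So the
equality is valid iff $g_1$ and $g_2$ agree on $K$, and
Theorem~\ref{t:plandowski} applies.
\end{proof}

\section{Conclusion}

Any finite set of one-variable assignments acts on ground terms by affine maps,
once terms are suitably embedded in a rational vector space. The inference
theorem of~\cite{SPS17} follows from this by a dimension argument, and the
underlying encoding gives polynomial-time verification of arbitrary candidates.
Our time bound concerns verification only. We have not revisited the additional
result of~\cite{SPS17} that, for their subclass of initialization-restricted
programs, a compressed description of all two-variable equalities can be found
in polynomial time. Nor does the method cover assignments such as
$\x\Let f(\y,\z)$, for which the lists of two values would have to be merged.

\begin{thebibliography}{11}

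\bibitem{CS70}
J.~Cocke and J.~T. Schwartz.
\newblock \emph{Programming Languages and Their Compilers: Preliminary Notes}.
\newblock Courant Institute, New York University, 1970.

\bibitem{Engelfriet80}
J.~Engelfriet.
\newblock Some open questions and recent results on tree transducers and tree
  languages.
\newblock In \emph{Formal Language Theory: Perspectives and Open Problems}.
  Academic Press, 1980.

\bibitem{GN05}
S.~Gulwani and G.~C. Necula.
\newblock Precise interprocedural analysis using random interpretation.
\newblock In \emph{POPL}. ACM, 2005.

\bibitem{GT07}
S.~Gulwani and A.~Tiwari.
\newblock Computing procedure summaries for interprocedural analysis.
\newblock In \emph{ESOP}. Springer, 2007.

\bibitem{Kildall73}
G.~A. Kildall.
\newblock A unified approach to global program optimization.
\newblock In \emph{POPL}, pages 194--206. ACM, 1973.

\bibitem{MS04}
M.~M\"uller-Olm and H.~Seidl.
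\newblock Precise interprocedural analysis through linear algebra.
\newblock In \emph{POPL}, pages 330--341. ACM, 2004.

\bibitem{Petter10}
M.~Petter.
\newblock \emph{Interprocedural Polynomial Invariants}.
\newblock PhD thesis, Technische Universit\"at M\"unchen, 2010.

\bibitem{Plandowski94}
W.~Plandowski.
\newblock Testing equivalence of morphisms on context-free languages.
\newblock In \emph{ESA}, LNCS 855, pages 460--470. Springer, 1994.

\bibitem{SF18}
S.~Schulze Frielinghaus.
\newblock \emph{Interprocedural Program Analysis: Herbrand Equalities and Local
  Solvers}.
\newblock PhD thesis, Technische Universit\"at M\"unchen, 2018.

\bibitem{SPS17}
S.~Schulze Frielinghaus, M.~Petter, and H.~Seidl.
\newblock Inter-procedural two-variable Herbrand equalities.
\newblock \emph{Logical Methods in Computer Science}, 13(2:5):1--40, 2017.
  arXiv:1410.4416.

\bibitem{SMK18}
H.~Seidl, S.~Maneth, and G.~Kemper.
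\newblock Equivalence of deterministic top-down tree-to-string transducers is
  decidable.
\newblock \emph{Journal of the ACM}, 65(4), 2018.

\end{thebibliography}

\appendix
\section{Global and Local Program Variables}\label{a:locals}

In the extended model of~\cite[Appendix~A]{SPS17}, some variables are
\emph{local}. They have arbitrary values on entry to a procedure, and the
caller's values are restored on return. Theorem~\ref{t:main} holds in this model
as well.

Give each procedure a new start point, from which it performs $\z\Let\any$ for
every local $\z$ before entering its body. Mark completed calls by brackets,
changing their productions to
$\mathbf S_v\to\mathbf S_{v'}\,\langle\,\mathbf S_{r_p}\,\rangle$. The state
$\sem{\langle w\rangle}\sigma$ agrees with $\sem w\sigma$ on globals and with
$\sigma$ on locals. Pending calls need no marking, since they restore nothing.

A run with brackets can still be executed symbolically, so normalization works
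as before. In Lemma~\ref{l:multi}, we declare $\y_\pi$ local iff $\y$ is local.
Extending a state then commutes with restoring the locals. In the proof of
Theorem~\ref{t:two}, we define
\[
  F_{\langle w\rangle}(\xi)_\x=\begin{cases}
     F_w(\xi)_\x & \text{if $\x$ is global,}\\
     \xi_\x      & \text{if $\x$ is local.}
  \end{cases}
\]
The identity $\Phi(\sem w\sigma)=F_w(\Phi(\sigma))$ then holds for all
well-bracketed words. Like composition, the operation
$F_w\mapsto F_{\langle w\rangle}$ preserves affine combinations. This is the
only property used in the induction on derivations, so the rest of the proof is
unchanged.

\end{document}
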